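\documentclass{article}

\usepackage{latexsym}
\usepackage[algoruled,vlined,algosection]{algorithm2e}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\DSKL}{{\sc Directed Spanning $k$-Leaf}}
\newcommand{\LL}{\mbox{\sc Leaf}}
\newcommand{\BO}{\mbox{\sc BrSucc}}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\QED}{\mbox{}\hspace*{\fill}{$\Box$}\medskip}

\title{Directed Spanning $k$-Leaf by Breadth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An out-branching is a spanning tree of a digraph whose arcs all point away from a root. Bonsma and Dorn showed that the existence of an out-branching with at least $k$ leaves can be decided in time $2^{O(k^3\log k)}\cdot n^{O(1)}$. We give a short, self-contained proof of this theorem, with the stronger bound $O(4^k n(n+m))$ due to Kneis, Langer and Rossmanith.

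The proof rests on one extremal choice: take $k$ leaves of minimum total height. In the breadth-first search that does not expand these vertices, each of them has a sibling. Since a tree with fewer than $k$ leaves has fewer than $2k$ vertices with a sibling, $2k$ bits suffice to steer the search to a solution.
\end{abstract}

\section{Introduction}

Finding a spanning tree with many leaves is a classical $NP$-hard problem, which models broadcasting through a network with few relay nodes. When links work in one direction only, the tree must be directed away from its root. Such a subtree of a digraph is an {\em out-tree}, or an {\em out-branching} if it is spanning, and its {\em leaves} are its vertices of out-degree 0. This leads to the following problem.

\medskip
\noindent
\DSKL:\\
{\sc instance}: A digraph $D$ with $n$ vertices and $m$ arcs, and an integer $k$.\\
{\sc question}: Is there an out-branching of $D$ with $k$ or more leaves?
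\medskip

An algorithm for it is {\em fixed parameter tractable (FPT)} if it runs in time $f(k)\cdot n^{O(1)}$. Alon et al.~\cite{Alon} found such algorithms for a class that includes all strongly connected and all acyclic digraphs. Bonsma and Dorn~\cite{BD07} settled the general case with $f(k)=2^{O(k^3\log k)}$, and later reached $2^{O(k\log k)}$~\cite{BD08}. They delete the arcs that no solution can use and compute a locally optimal out-branching. From it they obtain either many leaves, or a decomposition of small width on which dynamic programming is possible.

The simplest earlier proof that we know of is that of Kneis, Langer and Rossmanith~\cite{KLR}, whose branching algorithm runs in time $O(4^k nm)$. It grows an out-tree from the root. A leaf of the current tree is either fixed as a leaf, or expanded together with the chain of only children that follows it. More involved branching gives $f(k)=3.72^k$ (Daligault et al.~\cite{DGKY}), and $f(k)=3.188^k$ for undirected graphs (Zehavi~\cite{Zehavi}).

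To justify this branching, one works with the best completion of an arbitrary partial tree with an arbitrary set of fixed leaves; see~\cite[Section~2]{DGKY} for a full account of one variant. A first exchange argument shows that an expanded vertex may take all its new out-neighbors as children. A second one, which rebuilds part of an optimal completion, shows that chains may be followed without branching. An induction over the recursion tree then gives correctness, and a progress measure bounds the depth of that tree.

\textbf{Our contribution.}
We replace both exchange arguments by a single minimal choice (Lemma~\ref{lem:key}), in whose proof the only operation on a tree is the deletion of one leaf. Partial solutions and their completions do not occur, and neither do recursion or a progress measure. The algorithm runs a breadth-first search once for each root and each subset of $\{1,\ldots,2k\}$. Its correctness follows by comparing two runs of that search.

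The running time is not new, and the algorithm can be seen as a non-recursive form of the one in~\cite{KLR}. The ideas of deciding between leaf and expansion, and of spending no decision on an only child, come from there. The new part is the proof. Its two preliminary propositions are elementary and known (see~\cite{BD07,KLR}), and we prove them again. That a graph search can keep a feasible set of vertices as leaves is also standard; see e.g.~\cite{BKSS} for undirected graphs.

Section~\ref{sect:prelim} fixes notation. We state the algorithm in Section~\ref{sect:overview}, prove the key lemma in Section~\ref{sect:key}, and deduce the theorem in Section~\ref{sect:summary}.

\section{Preliminaries}
\label{sect:prelim}

\paragraph{General definitions}
We write $V(D)$ for the vertex set of $D$, and $R_D(r)$ for the set of vertices reachable from $r$ by a directed path. For $L\subseteq V(D)$, the digraph $D_L$ arises from $D$ by deleting every arc whose tail is in $L$. We assume $2\leq k\leq n$: for $k>n$ the answer is NO, and for $k\leq 1$ it is YES exactly when $R_D(r)=V(D)$ for some $r$.

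\paragraph{Definitions for out-trees}
Let $T$ be an out-tree. The {\em height} $h_T(v)$ of a vertex $v$ is its distance from the root in $T$. If $(u,v)$ is an arc of $T$, then $u$ is the {\em parent} of $v$ and $v$ is a {\em child} of $u$. Distinct children of one parent are {\em siblings}. Following~\cite{BD07}, we denote the set of leaves by $\LL(T)$, and the set of vertices that have a sibling by $\BO(T)$.

\begin{proposition}
\label{prop:extend}
If $R_D(r)=V(D)$, then every out-tree of $D$ with root $r$ extends to an out-branching with at least as many leaves.
\end{proposition}
\proof
As long as the tree is not spanning, some arc $(u,v)$ leads from it to a vertex outside. Adding this arc creates the leaf $v$, and only $u$ can cease to be a leaf.
\QED

\begin{proposition}
\label{prop:count}
Every out-tree $T$ satisfies $|\BO(T)|<2|\LL(T)|$.
\end{proposition}
\proof
Let $d(u)$ be the number of children of $u$. Counting arcs gives $\sum_u (d(u)-1)=-1$, and therefore
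\[
2|\LL(T)|-2=\sum_{u:\,d(u)\geq 2}2(d(u)-1)\geq\sum_{u:\,d(u)\geq 2}d(u)=|\BO(T)|.
\]
\QED

\section{An FPT Algorithm for Directed Spanning $k$-Leaf}

\subsection{Overview of the Algorithm}
\label{sect:overview}

Fix an order of $V(D)$. Algorithm~\ref{alg:search} is ordinary breadth-first search with two additions: {\em blocked} vertices are not expanded, and vertices with a sibling are labeled $1,2,3,\ldots$ as they are discovered.

\begin{algorithm}[ht]
\DontPrintSemicolon
\Input{A digraph $D$, a root $r$, and a rule for blocking vertices.}
\BlankLine
Let the out-tree $T$ and the queue $Q$ consist of $r$ alone.\;
\While{$Q$ is not empty}{
  Remove the first vertex $u$ from $Q$.\;
  \If{$u$ is not blocked}{
    Let $N$ list, in order, the out-neighbors of $u$ outside $T$.\;
    Add the vertices of $N$ to $T$ as children of $u$, and append them to $Q$.\;
    \lIf{$|N|\geq 2$}{give them the next $|N|$ labels, in order.}
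  }
}
\BlankLine
\Output{The out-tree $T$.}
\caption{Breadth-first search with blocking.}
\label{alg:search}
\end{algorithm}

Each vertex receives all its children in one step. So the labels number the vertices of $\BO(T)$ from $1$ to $|\BO(T)|$, and a vertex is labeled when it enters the queue or not at all. For a given root $r$ we use two blocking rules.
\begin{itemize}
\item For a set $L$ of vertices, block $u$ if $u\in L$. Call the output $T_L$.
\item For a set $I$ of integers, block $u$ if it has a label in $I$. Call the output $T^I$.
\end{itemize}
The first rule serves only the analysis. The second gives Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\Input{A digraph $D$ and an integer $k$.}
\BlankLine
\For{all $r$ with $R_D(r)=V(D)$ and all $I\subseteq\{1,\ldots,2k\}$}{
  \lIf{$T^I$ has at least $k$ leaves}{Return(YES).}
}
Return(NO).\;
\caption{Deciding \DSKL.}
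\label{alg:main}
\end{algorithm}

\subsection{The Existence of Leaves with Siblings}
\label{sect:key}

The second rule can block labeled vertices only. The key lemma shows that nothing is lost by this restriction.

\begin{lemma}
\label{lem:key}
If $D$ has an out-tree with root $r$ and at least $k\geq 2$ leaves, then there is a set $L$ of $k$ vertices with $L\subseteq\LL(T_L)\cap\BO(T_L)$.
\end{lemma}
\proof
Among all pairs $(U,L)$, where $U$ is an out-tree of $D$ with root $r$ and $L$ is a set of $k$ leaves of $U$, choose one that minimizes $\sum_{v\in L}h_U(v)$.

The tree $U$ is a subgraph of $D_L$, and $T_L$ is a breadth-first search tree of $D_L$. Hence every $v\in L$ lies in $T_L$, with $h_{T_L}(v)\leq h_U(v)$. Being blocked, $v$ is a leaf of $T_L$. So the pair $(T_L,L)$ also attains the minimum.

Let $v\in L$. As $T_L$ has at least two leaves, $v$ is not the root. Its parent $p$ is not a leaf, so $p\notin L$. If $v$ had no sibling, then $(L\setminus\{v\})\cup\{p\}$ would be a set of $k$ leaves of $T_L-v$ with smaller total height, a contradiction.
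\QED

\subsection{Summary of the Algorithm}
\label{sect:summary}

\begin{thm}
Algorithm~\ref{alg:main} decides \DSKL\ on every digraph in time $O(4^k n(n+m))$, and in particular in time $2^{O(k^3\log k)}\cdot n^{O(1)}$.
\end{thm}
\proof
There are at most $4^k n$ pairs $(r,I)$, and each takes time $O(n+m)$. An answer YES is correct by Proposition~\ref{prop:extend}.

Conversely, let $D$ have an out-branching with root $r$ and at least $k$ leaves, so that $R_D(r)=V(D)$. Take $L$ from Lemma~\ref{lem:key}. The search that builds $T_L$ labels every vertex of $L$. Let $I$ consist of those labels of vertices of $L$ that are at most $2k$. We claim that $T^I$ has at least $k$ leaves, so that the algorithm answers YES.

Suppose not. By Proposition~\ref{prop:count}, the search that builds $T^I$ then uses no label above $2k$. Run the two searches side by side. They start alike. Assume that so far they have the same tree, queue and labels, and let $u$ be the next vertex in the queue. If $u$ has no label, then $u\notin L$, and neither search blocks it. Otherwise $u$ has a label $i\leq 2k$, and $i\in I$ if and only if $u\in L$. In both cases the searches take the same step. Thus $T^I=T_L$, a contradiction, since $T_L$ has the $k$ vertices of $L$ as leaves.
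\QED

The algorithm needs only linear space. When it answers YES, the proof of Proposition~\ref{prop:extend} turns $T^I$ into the required out-branching.

\end{document}
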